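\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\hx}{\hat\xi}

\begin{document}

\title{Evanescent modes stored on curved interfaces\\ with homogeneous backward-wave media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tretyakov, Maslovski, Nefedov and K\"arkk\"ainen found that a planar cavity half filled with a Veselago medium stores infinitely many evanescent modes at one frequency. The known extensions to curved interfaces use graded or anisotropic media that mirror each other. Here we keep both media homogeneous and isotropic and show that neither flatness nor mirror symmetry is needed. Every analytic ruled interface locally supports exact surface waves with arbitrarily fine structure. We construct closed and open resonators with infinitely many such modes. One has a hyperboloidal interface, is arbitrarily small compared with the wavelength, and contains an arbitrarily small fraction of negative material. We also prove how curvature limits the number of modes stored with tangential wavenumbers up to $K$. This number is bounded for positive Gaussian curvature and is at most of order $K$ for saddle-shaped and developable interfaces. Our resonators attain the order $K$. The order $K^2$ requires a flat part.
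\end{abstract}

\noindent{\bf Key terms:} evanescent modes, Veselago materials, subwavelength resonator, ruled surface, null fields, infinite degeneracy

\section{Introduction}

Materials with negative permittivity and permeability \cite{Veselago} owe much of their interest to their action on evanescent fields, which is the basis of the perfect lens \cite{lens}. Starting from N.~Engheta's thin resonator \cite{Engheta}, S.A.~Tretyakov et al.\ \cite{TMNK} studied two equally thick slabs with opposite parameters between metal planes. They found that every tangential wave vector gives an eigenmode at the same frequency, so that the cavity can remember an evanescent field.

The effect rests on mirror symmetry. J.B.~Pendry and S.A.~Ramakrishna extended the cancellation of two slabs to general complementary media \cite{PR}. Curved versions follow by coordinate transformations, but they require graded or anisotropic materials \cite{PR,cyl}. The infinite degeneracy has been studied rigorously for a planar interface \cite{GT,CHJ} and, in the scalar case, for a symmetric rectangle \cite{BK}.

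For homogeneous media and a curved interface the known results point the other way. H.-M.~Nguyen and S.~Sil proved that the Maxwell problem with $\epsilon=\mu=-1$ is well posed if the interface is strictly convex \cite{NS}. For the scalar problem, P.~Ola \cite{Ola} and C.~Cacciapuoti et al.\ \cite{CPP} showed how curvature removes the degeneracy, and K.~Pankrashkin recently constructed approximate modes on a cylindrical interface \cite{Pank}. P.L.E.~Uslenghi and co-workers solved resonator and scattering problems for these media in sectors, cones and spheroids \cite{Daniele,Usl}. We have not found in this literature an infinitely degenerate Maxwell resonance on a curved interface between homogeneous isotropic media, or an estimate of how many modes a non-convex interface can store.

In this paper we give both. The modes are built from the classical null fields of H.~Bateman and I.~Robinson \cite{Bateman,Robinson}. They are exact, with retardation fully included. The upper bounds hold for any arrangement of the metal walls.

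\section{Eigenwaves of a ruled interface}

The time dependence is $e^{j\omega t}$, $k=\omega/c$, and $\vv H$ is multiplied by the free-space impedance. A smooth interface $\Sigma$ separates vacuum ($\sigma=1$) from a medium with relative parameters $\epsilon=\mu=-1$ at the frequency $\omega$ ($\sigma=-1$). A {\it stored mode} is a solution of
\begin{equation}
\nabla\times\vv E=-jk\sigma\vv H,\qquad \nabla\times\vv H=jk\sigma\vv E
\label{max}
\end{equation}
whose tangential fields are continuous on $\Sigma$ and whose tangential electric field vanishes on the metal. The combinations $\vv F=\vv E\mp j\vv H$ satisfy
\begin{equation}
\nabla\times\vv F=\nu\sigma\vv F,\qquad \nu=\pm k.
\label{bel}
\end{equation}
The interface does not couple them. Conversely, a solution of (\ref{bel}) gives the Maxwell field $\vv E=\vv F$, $\vv H=\pm j\vv F$.

Suppose that two complex functions $\zeta$ and $w$ obey Bateman's condition
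\begin{equation}
\nabla w\times\nabla\zeta=j\nabla\zeta .
\label{bat}
\end{equation}
For any analytic function $f$, consider
\begin{equation}
\vv F_+=f(\zeta)\,e^{-j\nu w}\,\nabla\zeta,\qquad
\vv F_-=f(\zeta^*)\,e^{-j\nu w^*}\,\nabla\zeta^* .
\label{pair}
\end{equation}
Equation (\ref{bat}) and its conjugate give $\nabla\times\vv F_\pm=\pm\nu\vv F_\pm$. Thus $\vv F_+$ is a field in vacuum and $\vv F_-$ is a field in the Veselago medium. If $\zeta$ and $w$ are both {\it real on $\Sigma$}, the tangential components of the two fields coincide there for every $f$. Complex conjugation plays the part that reflection plays in \cite{TMNK}.

Let us show that such functions exist near any regular point of a real-analytic ruled surface
\[
\vv x=\vv c(s)+t\,\vv l(s),\qquad |\vv l|=1 .
\]
We use the classical description of shear-free ray congruences by null planes (see \cite{BW}). Complete $\vv l$ to an analytic right-handed orthonormal frame $(\vv e_1,\vv e_2,\vv l)$ and set $\vv p=\vv e_1-j\vv e_2$. Then
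\[
\vv p\cdot\vv p=0,\qquad \vv p\cdot\vv l=0,\qquad \vv l\times\vv p=j\vv p ,
\]
and these identities persist when $\vv c$, $\vv l$, $\vv p$ are continued to complex $s$. Define $\zeta(\vv x)$ and $w(\vv x)$ by
\begin{equation}
\vv p(\zeta)\cdot[\vv x-\vv c(\zeta)]=0,\qquad w=\vv l(\zeta)\cdot[\vv x-\vv c(\zeta)] .
\label{def}
\end{equation}
On $\Sigma$ these equations are solved by $\zeta=s$, $w=t$. The $\zeta$-derivative of the first expression equals $-\vv p\cdot(\vv c'+t\vv l')$ there. It is nonzero, because at a regular point the real vector $\vv c'+t\vv l'$ is not parallel to $\vv l$. The implicit function theorem therefore gives an analytic $\zeta$ near the point.

Differentiating (\ref{def}), we find that $\nabla\zeta$ is a nonzero multiple of $\vv p(\zeta)$, and that $\nabla w-\vv l(\zeta)$ is a multiple of $\nabla\zeta$. This proves (\ref{bat}).

Since $\nabla\zeta\cdot\nabla\zeta=0$, the gradients of ${\rm Re}\,\zeta$ and ${\rm Im}\,\zeta$ are orthogonal and have the same nonzero length. Hence ${\rm Im}\,\zeta$ changes sign across $\Sigma$. Reversing $s$ if necessary, we take it positive in vacuum.

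Now put $f=e^{jm\zeta}$. For $m>0$ we use (\ref{pair}) as it stands. For $m<0$ we replace $\nu$ by $-\nu$ in (\ref{pair}) and exchange the two fields. In both cases (\ref{bel}) holds, and the modulus of $f$ is $e^{-|m\,{\rm Im}\,\zeta|}$ on both sides. With $\vv n$ the unit normal pointing into vacuum, the normal field on the vacuum side is
\begin{equation}
\vv n\cdot\vv F=v_\pm(s,t)\,e^{jms},\qquad \pm m>0,
\label{loc}
\end{equation}
where $v_\pm$ are smooth, nowhere zero and independent of $m$. We have obtained the following.

\medskip\noindent{\bf Result 1.} {\it Near every regular point of a real-analytic ruled interface, for both signs of $\nu$ and every real $m\ne0$, there is an exact wave with the pattern (\ref{loc}). It decays on both sides of the interface at a rate proportional to $|m|$.}

\section{Eigenvalue equations of curved resonators}

These waves travel along the rulings. To store them we must reflect them at both ends.

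\subsection{Cylindrical interfaces}

Place metal plates at $z=0$ and $z=\pi/k$, and let $\Sigma$ be a cylinder parallel to the $z$ axis. The fields
\begin{equation}
\vv E=\nabla\Phi\,\sin kz,\qquad \vv H=j\sigma\,\hat{\vv z}\times\nabla\Phi\,\cos kz
\label{tem}
\end{equation}
satisfy (\ref{max}) if $\Phi(x,y)$ is harmonic in each medium. They also satisfy the conditions on the plates. The interface conditions hold if $\Phi$ and $\sigma\,\partial\Phi/\partial n$ are continuous.

Let the cross section of $\Sigma$ be any simple closed analytic curve. Its regular $2\pi$-periodic parametrization extends to a conformal coordinate $\zeta$ on a collar $|{\rm Im}\,\zeta|\le d$. Put metal side walls at ${\rm Im}\,\zeta=\pm d$. Then
\begin{equation}
\Phi=e^{jm\,{\rm Re}\,\zeta}\,\frac{\sinh m(d-|{\rm Im}\,\zeta|)}{m}
\label{coax}
\end{equation}
meets all the conditions for every integer $m$, with $\Phi=d-|{\rm Im}\,\zeta|$ for $m=0$. Every Fourier harmonic along the curve is stored.

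The side walls can sometimes be removed. Let $Q$ be a nonconstant polynomial in $x+jy$ with $Q'\ne0$ on the curve $|Q|=1$. Fill the post $|Q|<1$ with the Veselago medium and leave vacuum outside. For $m=1,2,\dots$ take
\begin{equation}
\Phi=Q^m\ \ \mbox{inside},\qquad \Phi=(Q^*)^{-m}\ \ \mbox{outside}.
\label{post}
\end{equation}
Near the interface $\Phi=\exp(jm\arg Q-m\,|\ln|Q||)$. This is even in $\ln|Q|$, so the interface conditions hold. At infinity $\nabla\Phi=O(|x+jy|^{-2})$, so the energy is finite. A circular post corresponds to linear $Q$.

The potentials (\ref{post}) are known in two-dimensional potential theory \cite{EKS}. For a circle, the modes (\ref{coax}) can also be deduced from Pendry's graded cylindrical lens \cite{cyl}, because the fields (\ref{tem}) do not feel the axial material parameters. The next resonator is not of this two-dimensional kind.

\subsection{Hyperboloidal interface}

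Introduce oblate spheroidal coordinates with focal radius $a$:
\[
x+jy=\alpha\sin\theta\,e^{j\varphi},\quad z=r\cos\theta,\qquad
\alpha^2=r^2+a^2,\quad \rho^2=r^2+a^2\cos^2\theta .
\]
The scale factors of $(r,\theta,\varphi)$ are $\rho/\alpha$, $\rho$ and $\alpha\sin\theta$. The cavity is the shell $0<r_1<r<r_2$ between two metal spheroids. It contains vacuum for $\theta<\theta_0$ and the Veselago medium for $\theta>\theta_0$. If $\theta_0\ne\pi/2$, the interface is part of a hyperboloid of one sheet.

Let $\gamma=\arctan(r/a)$ and $\eta=\ln\tan(\theta/2)$. We use the two families of rulings, labelled by $\beta=\pm1$:
\[
\zeta_\beta=\varphi+\beta\gamma-j\sigma\eta,\qquad w_\beta=\beta r+j\sigma a\cos\theta .
\]
These functions belong to the twisting congruence of a complex source point (see \cite{Kaiser}). Their gradients have the components
\[
\nabla w_\beta=\Big(\frac{\beta\alpha}{\rho},\,-\frac{j\sigma a\sin\theta}{\rho},\,0\Big),\qquad
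\nabla\zeta_\beta=\Big(\frac{\beta a}{\rho\alpha},\,-\frac{j\sigma}{\rho\sin\theta},\,\frac1{\alpha\sin\theta}\Big).
\]
Using $\alpha^2-a^2\sin^2\theta=\rho^2$, we get $\nabla w_\beta\times\nabla\zeta_\beta=-j\beta\sigma\nabla\zeta_\beta$.

For an integer $m\ge1$, put
\begin{align*}
U&=\exp\big\{jm\varphi+\sigma\,[\,m(\eta-\eta_0)+ka(\cos\theta-\cos\theta_0)\,]\big\},\\
\psi&=m(\gamma-\gamma_1)-k(r-r_1),
\end{align*}
where $\eta_0=\eta(\theta_0)$ and $\gamma_i=\gamma(r_i)$. In each medium, $\vv F_\beta=Ue^{j\beta\psi}\nabla\zeta_\beta$ is a constant multiple of $e^{jm\zeta_\beta-jkw_\beta}\nabla\zeta_\beta$. Hence $\nabla\times\vv F_\beta=-k\beta\sigma\vv F_\beta$. It follows that $\vv E=(\vv F_{1}-\vv F_{-1})/(2j)$ and $\vv H=-(\vv F_1+\vv F_{-1})/2$ solve (\ref{max}). Explicitly,
\begin{equation}
\begin{aligned}
\vv E&=U\,[\,\sin\psi\;\nabla(\varphi-j\sigma\eta)-j\cos\psi\;\nabla\gamma\,],\\
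\vv H&=-U\,[\,\cos\psi\;\nabla(\varphi-j\sigma\eta)+j\sin\psi\;\nabla\gamma\,].
\end{aligned}
\label{hyp}
\end{equation}

These fields are smooth on the axis. Indeed, $e^{jm(\varphi-j\sigma\eta)}$ is the $m$th power of $e^{j\varphi}\tan(\theta/2)$ in vacuum and of $e^{j\varphi}\cot(\theta/2)$ in the Veselago medium. Each of these functions is smooth on its own half of the axis, and (\ref{hyp}) is a combination of that power and its gradient with smooth coefficients.

On the interface $U=e^{jm\varphi}$ from both sides, and $\sigma$ enters only through the normal vector $\nabla\eta$. So the tangential fields are continuous. On the walls $\nabla\gamma$ is normal, and the tangential electric field is proportional to $\sin\psi$. Since $\psi(r_1)=0$, only one condition remains:
\begin{equation}
\sin\big[\,m(\gamma_2-\gamma_1)-k(r_2-r_1)\,\big]=0 .
\label{eig}
\end{equation}
This eigenvalue equation {\it does not contain $\theta_0$}. If
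\begin{equation}
\gamma_2-\gamma_1=k(r_2-r_1)=\pi/q
\label{tune}
\end{equation}
with an integer $q$, it is satisfied for all $m=1,\ 1+q,\ 1+2q,\dots$

To realize (\ref{tune}), take $r_2=2r_1$ and $r_1=\lambda/(2q)$, where $\lambda=2\pi/k$. Then
\[
\tan(\gamma_2-\gamma_1)=\frac{ar_1}{a^2+2r_1^2},
\]
which takes every value in $(0,1/\sqrt8\,]$ for $0<a\le\sqrt2\,r_1$. So (\ref{tune}) has a solution for each $q\ge10$. The diameter of the cavity is $2(r_2^2+a^2)^{1/2}\le\sqrt6\,\lambda/q$. As $\theta_0$ runs over $(0,\pi)$, the volume fraction of negative material runs over $(0,1)$.

\medskip\noindent{\bf Result 2.} {\it Vacuum and a homogeneous isotropic Veselago medium store infinitely many linearly independent modes at one frequency in each of the following structures:
\begin{itemize}
\item[(i)] a closed coaxial cavity whose interface has any prescribed simple closed analytic cross section;
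\item[(ii)] a finite post $|Q|<1$ between two plates, open on all sides;
\item[(iii)] a closed cavity with a hyperboloidal interface, of arbitrarily small electrical size and with an arbitrarily small volume fraction of negative material.
\end{itemize}}

\section{Number of stored modes}

The planar cavity stores functions of two variables, and the resonators above store functions of one. We now show that this is forced by curvature.

Fix a unit of length and a bounded metal-free open region $W$ which meets the interface in a patch $\Gamma$. Let $\chi$ be a real smooth window function with compact support in $\Gamma$. The {\it pattern} of a mode is $u=(\vv n\cdot\vv E,\ \vv n\cdot\vv H)$ on the vacuum side of $\Gamma$.

For a fixed constant $M$ and $K\ge1$, let $N(K)$ be the largest dimension of a linear space of stored modes, restricted to $W$, all of whose members satisfy
\begin{equation}
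\|(\vv E,\vv H)\|_{L^2(W)}+\|u\|_{L^2(\Gamma)}+K^{-1}\|u\|_{H^1(\Gamma)}\le M\,\|\chi u\|_{L^2(\Gamma)} .
\label{cap}
\end{equation}
This says that the field is visible through the window, and that its root-mean-square tangential wavenumber is at most of order $K$. Below, $C$ denotes constants independent of $K$ and of the mode.

\subsection{Equation for the pattern}

Let $S=\nabla\vv n$ be the curvature dyadic of $\Sigma$, with trace $h$. For a tangential wave vector $\xi$ with direction $\hx$, denote by
\[
\kappa(\vv x,\xi)=h-\hx\cdot S\cdot\hx
\]
the normal curvature in the direction {\it perpendicular} to $\xi$.

We use the standard calculus of classical pseudodifferential operators \cite{Taylor}, all taken properly supported. For a solution $\vv F$ of (\ref{bel}) in $W$, the sign $\equiv$ means equality on $\Gamma$ up to a smooth function, each derivative of which is bounded on compact sets by $C\|\vv F\|_{L^2(W)}$.

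Each Cartesian component $\phi$ of $\vv F$ solves the Helmholtz equation on either side of $\Sigma$. Its boundary values satisfy
\begin{equation}
\partial_n\phi\equiv\mp\Lambda_\pm\phi,\qquad
\Lambda_\pm=A\pm B+(\mbox{order }-1),
\label{dtn}
\end{equation}
where the upper sign refers to vacuum, $A=(-\Delta_\Sigma)^{1/2}$, and $B$ has order zero and principal symbol $\kappa/2$. This is the known expansion of the Dirichlet-to-Neumann operator \cite{Taylor,LU}.

The local form (\ref{dtn}) follows by applying that expansion in a small smooth domain adjacent to $\Gamma$. The rest of the boundary of this domain contributes a smoothing term, and the trace of $\phi$ there is bounded in $H^{-1/2}$ by $C\|\phi\|_{L^2}$. The sign of $B$ can be checked from the Riccati equation
\[
\Lambda_+^2-\partial_n\Lambda_+-h\Lambda_++\Delta_\Sigma+k^2=0
\]
on the surfaces parallel to $\Sigma$, using $\partial_n|\xi|=-|\xi|\,\hx\cdot S\cdot\hx$.

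Let $\vv T$ be the common tangential part of $\vv F$, and let $v=\vv n\cdot\vv F$ on the vacuum side. The normal component of (\ref{bel}) gives
\begin{equation}
{\rm curl}_\Sigma\vv T=\nu v
\label{curl}
\end{equation}
and shows that the normal field on the other side is $-v$. The condition $\nabla\cdot\vv F=0$ on the two sides becomes
\begin{align}
{\rm div}_\Sigma\vv T+hv-\vv n\cdot\Lambda_+(\vv T+v\vv n)&\equiv0,\label{d1}\\
{\rm div}_\Sigma\vv T-hv+\vv n\cdot\Lambda_-(\vv T-v\vv n)&\equiv0.\label{d2}
\end{align}

Because $\vv n\cdot\vv T=0$, the term $\vv n\cdot\Lambda_\pm\vv T=\sum_i[n_i,\Lambda_\pm]T_i$ has order zero. Its principal symbol is $j\,\hx\cdot S\cdot\vv T$. Therefore (\ref{curl}) and (\ref{d1}) form an elliptic first-order system for $\vv T$. Inverting it, we find $\vv T\equiv Dv$, where $D$ has order zero and principal symbol $-j\hx$.

Subtracting (\ref{d2}) from (\ref{d1}) now gives
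\begin{equation}
Pv\equiv0,\qquad
Pv=2hv-\vv n\cdot(\Lambda_++\Lambda_-)Dv-\vv n\cdot(\Lambda_+-\Lambda_-)(v\vv n).
\label{P}
\end{equation}
The operator $P$ has order zero, and its principal symbol is
\[
2h-2\,\hx\cdot S\cdot\hx-\kappa=\kappa .
\]
This is the Maxwell counterpart of the scalar interface operator of \cite{Ola,CPP}.

\subsection{Counting}

Take a space of modes obeying (\ref{cap}), and normalize a member by $\|\chi u\|=1$. Norms without a subscript are $L^2$ norms. Write $\chi=\sum_i\chi_i$ as a finite sum, with each $\chi_i$ real and supported inside a small coordinate square. For each square and each sign of $\nu$, put $g=\chi_iv$. The commutator $[P,\chi_i]$ has order $-1$, so (\ref{cap}) and (\ref{P}) give
\begin{equation}
\|g\|\le C,\qquad \|g\|_{H^1}\le CK,\qquad \|Pg\|_{H^1}\le C .
\label{three}
\end{equation}
Also $\sum\|g\|\ge1/C$, where the sum runs over all the pieces.

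Suppose that certain linear conditions on the mode force every $\|g\|$ to be so small that the last inequality fails. Then no nonzero member of the space satisfies all of them, and {\it the dimension is at most the number of conditions}.

We expand $g$ in a Fourier series on its square, with coefficients $\hat g(\vv m)$, $\vv m=(m_1,m_2)$. Let $L$ be a large constant. By (\ref{three}), the part of $g$ with $|\vv m|>LK$ always has norm at most $C/L$.

\medskip\noindent{\it Positive Gaussian curvature.} Here $\kappa$ never vanishes, so $P$ is elliptic and $\|g\|_{H^1}\le C$. The conditions $\hat g(\vv m)=0$ for $|\vv m|\le L$ give $\|g\|\le C/L$. Their number does not depend on $K$.

\medskip\noindent{\it Negative Gaussian curvature.} Choose the two families of asymptotic curves as coordinate lines. The symbol $\kappa$ vanishes exactly when $\xi$ is perpendicular to one of them, so $\kappa=c(\vv x)\,\xi_1\xi_2/|\xi|^2$ with $c\ne0$. Hence $\partial_1\partial_2$ differs from $c^{-1}\Delta_\Sigma P$ by an operator of order one, and (\ref{three}) gives $\|\partial_1\partial_2g\|_{H^{-1}}\le C$. Since
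\[
\frac{m_1^2m_2^2}{1+|\vv m|^2}\ge\frac13\min(m_1^2,m_2^2),
\]
we obtain $\sum\min(m_1^2,m_2^2)\,|\hat g(\vv m)|^2\le C$.

Require $\hat g(\vv m)=0$ whenever $\min(|m_1|,|m_2|)\le L$ and $|\vv m|\le LK$. These $O(L^2K)$ conditions give $\|g\|\le C/L$.

\medskip\noindent{\it Zero Gaussian curvature.} Let $\Gamma$ be real-analytic and developable, with no flat points (points where $S=0$). It is then locally an analytic ruled surface, and $S\cdot\vv l=0$. We use the coordinates $(s,t)$ of Section~2. We take the squares so small that the waves (\ref{loc}) exist in a neighborhood of each, and apply (\ref{P}) in that neighborhood.

Now $\kappa=c(\vv x)\,\xi_t^2/|\xi|^2$ with $c\ne0$. Applying $c^{-1}\Delta_\Sigma$ to (\ref{P}) gives
\begin{equation}
(\partial_t^2+R)\,v\equiv0,
\label{par}
\end{equation}
where $R$ has order one. Denote its principal symbol by $r(\vv x,\xi)$.

The exact waves tell us what we need about $r$. They are bounded uniformly in $m$ and satisfy (\ref{par}). Inserting (\ref{loc}), we find
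\[
|m|\,r(\vv x,\pm\nabla_\Sigma s)\,v_\pm=O(1),\qquad m\to\pm\infty .
\]
Thus $r$ vanishes where $\xi_t=0$. It is therefore divisible by $\xi_t$, and $R=R_0\partial_t+R_1$ with $R_0$, $R_1$ of order zero.

Return to a normalized stored mode. Multiply (\ref{par}) by $\chi_i^2v^*$ and integrate by parts. Since $[\chi_i,R_0]\partial_t$ has order zero,
\[
\|\chi_i\partial_tv\|^2\le C\,\big(1+\|\chi_i\partial_tv\|\big),
\]
and so $\|\partial_tg\|\le C$. Require $\hat g(\vv m)=0$ for $|m_t|\le L$ and $|\vv m|\le LK$. These $O(L^2K)$ conditions again give $\|g\|\le C/L$.

\medskip\noindent{\it General interface.} Assume only that the flat points of $\Gamma$ have zero area. At any other point $\kappa$ vanishes in at most four directions. So its zeros over a closed square form a compact set of measure zero in $(\vv x,\hx)$.

Given $\tau>0$, choose a smooth symbol $0\le b(\vv x,\xi)\le1$, homogeneous of degree zero for $|\xi|\ge1$. Let it equal one near the zeros of $\kappa$ over the support of $\chi_i$, and let its support in $(\vv x,\hx)$ have measure below $\tau$. Define $\mathcal Bg$ as the function whose $\vv m$th Fourier coefficient is that of $b(\cdot,\vv m)\,g$.

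The operator $P$ is elliptic where $b\ne1$, so $\|(1-\mathcal B)g\|_{H^1}\le C_\tau$. As in the first case, a number of conditions independent of $K$ makes $\|(1-\mathcal B)g\|\le1/L$.

Let $\Pi$ be the projection on $|\vv m|\le LK$. For large $K$, the squared Hilbert--Schmidt norm of $\Pi\mathcal B$ is at most
\[
C\sum_{|\vv m|\le LK}\int|b(\vv x,\vv m)|^2\,d\vv x\le C\tau L^2K^2 .
\]
Hence at most $C\tau L^4K^2$ of its singular values exceed $1/L$. Requiring $g$ to be orthogonal to the corresponding singular vectors gives $\|\Pi\mathcal Bg\|\le C/L$. Since
\[
g=(1-\Pi)g+\Pi(1-\mathcal B)g+\Pi\mathcal Bg ,
\]
we again have $\|g\|\le C/L$, with $C$ independent of $\tau$. Fixing $L$, we conclude that $\limsup N(K)/K^2\le C\tau$ for every $\tau>0$.

\subsection{Attainment of the bounds}

For the cavity (\ref{hyp}), take for $W$ a ring around the interface that avoids the axis, and let $\chi$ depend on $r$ only. Modes with different $m$ are orthogonal in all the norms of (\ref{cap}). On the interface $|u|=1/(\rho\sin\theta_0)$ for every $m$. The fields are bounded in $W$ uniformly in $m$, and $\|u\|_{H^1}\le Cm$. For large enough $M$, the span of the stored modes with $m\le K$ therefore satisfies (\ref{cap}), and $N(K)\ge K/C$. The same argument applies to the circular post with $\chi=\chi(z)$, after the modes (\ref{post}) are divided by $m$.

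For the planar cavity of \cite{TMNK}, take the TM modes with $2k<|\vv k_t|\le K$ on a square lattice whose period cell in space lies where $\chi\ne0$. Orthogonality on that cell gives (\ref{cap}), and so $N(K)\ge K^2/C$ for large $K$.

\medskip\noindent{\bf Result 3.} {\it For any walls, any window $\chi$ and any $M$:
\begin{itemize}
\item[(a)] if $\Gamma$ has positive Gaussian curvature, $N(K)\le C$;
\item[(b)] if $\Gamma$ has negative Gaussian curvature, $N(K)\le CK$;
\item[(c)] if $\Gamma$ is real-analytic and developable without flat points, $N(K)\le CK$;
\item[(d)] if the flat points of $\Gamma$ have zero area, $N(K)=o(K^2)$.
\end{itemize}
The order in (b) is attained by the hyperboloidal cavity, and the order in (c) by the circular post. Among connected real-analytic interfaces, only a plane can give the order $K^2$.}

\medskip
Part (a) is a local counting version of the known rigidity of convex interfaces \cite{NS}. To our knowledge, parts (b)--(d) are new.

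\section{Discussion}

Equation (\ref{P}) has a simple meaning. A fine ripple on the interface is detuned in proportion to the curvature {\it along its crests}. On a plane there is no such curvature, and on a convex surface it cannot be avoided. On a ruled surface the crests can follow straight lines. This argument gives only the leading order, but Section~2 shows that the cancellation is then exact.

The memory mechanism is the same as in \cite{TMNK}. With a lossless Lorentz medium, the field and the material oscillators conserve a positive energy, and the stored modes are eigenvectors with one common frequency. After the source is switched off, the projection of the field on these modes changes only by the factor $e^{j\omega t}$. The post (\ref{post}) keeps its modes although the parallel-plate guide carries a propagating wave at every frequency. They are bound states in the continuum, of infinite multiplicity, supported by a finite piece of material.

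The cylindrical resonators are half a wavelength long. The hyperboloidal one escapes this restriction because the geometric (Gouy) phase $m(\gamma_2-\gamma_1)$ in (\ref{eig}) cancels the propagation phase. The price is that, in the design (\ref{tune}), the stored harmonics are spaced by $q$, which grows as the cavity shrinks.

Absorption and the finite period of a real composite limit these devices as they limit the planar one. In addition, the mirrors must be tuned to the frequency at which $\epsilon=\mu=-1$. Result~1 is local, and we have not shown that every ruled interface can be enclosed in a metal cavity. We also do not know whether a saddle-shaped interface that is not ruled can store infinitely many modes.

\section{Conclusion}

Storage of infinitely many evanescent modes does not require a flat interface, mirror symmetry or graded media. Exact surface waves exist locally on every analytic ruled interface between vacuum and a homogeneous Veselago medium. They can be trapped in coaxial cavities, on a finite open post, and in an arbitrarily small cavity with a doubly curved interface. The number of stored modes is governed by curvature. It stays bounded on a strictly convex interface, grows at most linearly with the resolution on saddle-shaped and developable interfaces, and can grow quadratically only if the interface has a flat part. The hyperboloidal cavity and the circular post reach the linear limit.

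\end{document}
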